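# The p-adic local monodromy theorem for arbitrary valuations of height one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya proved the $p$-adic local monodromy theorem for the "fake annuli" attached to monomial valuations. We construct fake annuli for every complete valued field of characteristic $p$ with a finite $p$-basis, and prove a monodromy theorem for all of them: every $(F,\nabla)$-module becomes unipotent after a finite extension followed by an almost tame one. A finite extension suffices for a large class of non-Abhyankar valuations. It does not suffice in general, even for valuations of $k(x,y)$.

## 1. Introduction

### 1.1 Previous results

The $p$-adic local monodromy theorem of André [A], Mebkhout [M] and Kedlaya [K1] says that an $(F,\nabla)$-module over the Robba ring becomes unipotent after a finite separable extension of $k((t))$. The unit-root case is due to Tsuzuki [Ts].

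Kedlaya [K3, Theorem 5.2.4] extended the theorem from $k((t))$ to completions of function fields at monomial valuations. He left open the case of an arbitrary valuation of height one, even in transcendence degree two. He named two obstacles [K3, Remark 2.3.7]: the rings must have "enough units", and it was unclear how to carry out Tsuzuki's method.

Later work went in other directions. For true annuli there are versions over arbitrary coefficient fields, without Frobenius structure, and in families (see [K5]), as well as a new geometric proof [ABLRS]. The results we know at non-Abhyankar points concern objects defined on a neighbourhood of the point. These are overconvergent $F$-isocrystals on a variety [K4], and connections near a type 4 point of a $p$-adic curve [DMY]. They do not treat modules given only over the completed ring at the valuation, which is the setting of [K3] and of this paper.

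### 1.2 Setting

Let $\mathfrak o$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $E\supseteq\mathbb F_q$ be a field complete for a nontrivial valuation $v:E^\times\to\mathbb R$, with $[E:E^p]=p^m<\infty$. This includes the completion, at any valuation of height one, of any field finitely generated over a perfect field containing $\mathbb F_q$. Let $C$ be the completed algebraic closure of $E$. Fix any $p$-basis $t=(t_1,\dots,t_m)$ of $E$.

For a perfect $\mathbb F_q$-algebra $R$, let $W(R)$ denote its Witt ring tensored over the Witt ring of $\mathbb F_q$ with $\mathfrak o$. Let $\sigma$ be its $q$-Frobenius. If $R$ is valued and $x=\sum\pi^j[x_j]$, put
$$v_n(x)=\min_{j\le n}v(x_j),\qquad w_r(x)=\inf_j\,(j+rv(x_j))\quad(r>0).$$
These functions are ultrametric, and the value on a product is at least the sum of the values. Also $w_r(\sigma x)=w_{qr}(x)$, and $w_s(x)\ge (s/r)w_r(x)$ for $s\le r$. On matrices we take the minimum over the entries.

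Let $\Gamma=\Gamma^E\subset W(C)$ be the Cohen $\mathfrak o$-algebra of $E$ in which $t_i$ lifts to $T_i=[t_i]$. It is stable under $\sigma$ and carries derivations $\partial_i=T_i\,\partial/\partial T_i$, with $\partial_i\sigma=q\sigma\partial_i$. Put
$$\Gamma_r=\{x\in\Gamma: n+rv_n(x)\to\infty\},\qquad \Gamma_{\rm con}=\bigcup_{r>0}\Gamma_r .$$
Thus $x\in\Gamma$ lies in $\Gamma_{\rm con}$ exactly when some $w_r(x)>-\infty$.

One says $\Gamma$ has *enough units* if, for some $r$, every element of $E^\times$ lifts to a unit of $\Gamma_r$. Under this hypothesis, [K2] shows that $\Gamma_{\rm con}$ is a henselian discrete valuation ring with residue field $E$. It also defines the ring $\mathcal R_E=\Gamma_{\rm an,con}$, the union over small $r$ of the completions of $\Gamma_r[1/\pi]$ for the $w_s$ with $0<s\le r$.

An *$(F,\nabla)$-module* is a finite free module with a $\sigma$-linear map $F$ taking bases to bases, and commuting operators $\nabla_i$ satisfying the Leibniz rule for $\partial_i$ and $\nabla_iF=qF\nabla_i$. Over $\Gamma_{\rm con}$, such a module is called *unit-root*. A module is *constant* if it has a horizontal basis, and *unipotent* if it is a successive extension of constant $\nabla$-modules.

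For $E'/E$ finite separable, define the logarithmic different
$$\delta(E'/E)=\inf\{-v(x):\operatorname{Tr}x=1\}=\inf_{x\ne0}\,\big(v(\operatorname{Tr}x)-v(x)\big)\ \ge 0 .$$
For an infinite separable algebraic extension, take the supremum over finite subextensions. Borrowing a term of Temkin, we call the extension *almost tame* if $\delta=0$. Over $k((t))$ with $k$ perfect, this means tamely ramified.

### 1.3 Results

**Theorem A.** *The ring $\Gamma$ always has enough units, and the $\partial_i$ extend continuously to $\mathcal R_E$.*

If $\delta(E'/E)<\infty$, then $t$ remains a $p$-basis of the completion $\widehat{E'}$ (Lemma 2.3). So there is a map $\mathcal R_E\to\mathcal R_{\widehat{E'}}$ compatible with $\sigma$ and the $\partial_i$.

**Theorem B (monodromy theorem).** *Let $M$ be an $(F,\nabla)$-module over $\mathcal R_E$. There are a finite separable extension $E'/E$ and an almost tame Galois extension $E''/E'$, whose group is a compact $p$-adic Lie group, such that $M\otimes\mathcal R_{\widehat{E''}}$ is unipotent. If $M$ is isoclinic, then $M\otimes\mathcal R_{\widehat{E''}}$ is constant.*

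A *representation* is a finite free $\mathfrak o$-module $V$ with a continuous action $\rho$ of $G_E=\operatorname{Gal}(E^{\rm sep}/E)$. Let $E_V$ and $E_n$ be the fields cut out by $V$ and $V/p^nV$. A unit-root module $M$ has an associated representation $V(M)$, recalled in §5.

**Theorem C.** *The functor $M\mapsto V(M)$ on unit-root $(F,\nabla)$-modules over $\Gamma_{\rm con}$ is fully faithful. For a representation $V$, the following are equivalent:*

1. *$V$ lies in its essential image;*
2. *$\delta(E_V/E)<\infty$;*
3. *$E_V/E_2$ is almost tame.*

**Theorem D.** *In each of the following cases, every $(F,\nabla)$-module over $\mathcal R_E$ becomes unipotent after a finite separable extension of $E$.*

1. *$E$ is defectless and has algebraically closed residue field.*
2. *$E$ is the completion of a finitely generated field $\mathcal K$ over an algebraically closed field $k$, at a valuation trivial on $k$ with residue field $k$ and value group $\Lambda$. Moreover $\operatorname{trdeg}_k\mathcal K\le\dim_{\mathbb Q}(\Lambda\otimes\mathbb Q)+1$, and $\Lambda\otimes\mathbb Z_{(p)}$ is finitely generated over $\mathbb Z_{(p)}$.*

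On a surface, case 2 covers every height-one valuation with residue field $k$ whose value group is not $p$-divisible.

**Theorem E.** *Let $k\supseteq\mathbb F_q$ be algebraically closed. There is a height-one valuation of $k(x,y)$ over $k$, with residue field $k$, whose completion $E$ has $p$-basis $x,y$ and has the following property. Some unit-root $(F,\nabla)$-module of rank one does not become unipotent over $\mathcal R_{E'}$ for any finite separable extension $E'/E$.*

So the literal extension of Kedlaya's theorem to all valuations is false, and the extension $E''/E'$ in Theorem B cannot be omitted.

Theorem D(1) contains Kedlaya's theorem for algebraically closed $k$ and the standard Frobenius lift. In [K3], other lifts and residue fields are reduced to that case (Proposition 3.4.7 and the proof of Theorem 4.5.2). As in [K3], our coefficients are discretely valued.

The main steps are a construction of units from Taylor series (§3) and an argument on discs in characteristic $p$ that replaces Tsuzuki's method (§4).

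## 2. p-bases and traces

Let $\bar\tau:E^{\rm sep}\to E^{\rm sep}[[u_1,\dots,u_m]]$ be the Taylor homomorphism. It is the unique homomorphism that is the identity modulo $(u)$ and sends $t_i$ to $t_i(1+u_i)$. Write $\bar\tau(f)=\sum\bar\tau_\alpha(f)u^\alpha$.

Call $t$ *$c$-orthogonal* if
$$v\Big(\sum_{\alpha\in\{0,\dots,p-1\}^m}t^\alpha a_\alpha^p\Big)\le\min_\alpha v(t^\alpha a_\alpha^p)+c\qquad(a_\alpha\in E).$$
This holds for some $c\ge0$, because $E$ is finite-dimensional over the complete field $E^p$.

**Lemma 2.1.** *If $t$ is $c$-orthogonal, then $v(\bar\tau_\beta f)\ge v(f)-pc|\beta|$ for all $f\in E$.*

*Proof.* For $\beta\neq0$, choose $n$ with $|\beta|<p^n\le p|\beta|$. Write $f=\sum t^\alpha a_\alpha^{p^n}$ with $0\le\alpha_i<p^n$. Applying orthogonality $n$ times shows that each term has valuation at least $v(f)-c(1+p+\dots+p^{n-1})$. Now use $\bar\tau_\beta f=\sum\binom\alpha\beta t^\alpha a_\alpha^{p^n}$. ∎

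**Lemma 2.2.** *Let $\varepsilon>0$ and $f\in E^\times$. Suppose $v(f-g^p)\le v(f)+\varepsilon$ for all $g\in E$. Then $f$ is the first member of an $m(p-1)\varepsilon$-orthogonal $p$-basis.*

*Proof.* Put $B_0=E^p$ and $f_1=f$. Inductively put $B_i=B_{i-1}(f_i)$, where $f_i\notin B_{i-1}$ satisfies $v(f_i-a)\le v(f_i)+\varepsilon$ for all $a\in B_{i-1}$. Such $f_i$ exist because $B_{i-1}$ is closed.

Let $a$ be algebraic of degree less than $p$ over $B_{i-1}$. Since $f_i$ is purely inseparable over $B_{i-1}$, all conjugates of $a$ have the same distance from $f_i$. Their mean lies in $B_{i-1}$, so $v(f_i-a)\le v(f_i)+\varepsilon$. Hence $v(f_i-a)\le\min(v(f_i),v(a))+\varepsilon$.

Factor a polynomial $\sum_{j<p}a_jX^j$ over $B_{i-1}$ into linear factors. Multiplicativity of the Gauss valuation then gives
$$v\Big(\sum a_jf_i^j\Big)\le\min_j v(a_jf_i^j)+(p-1)\varepsilon .$$
Apply this for $i=m,\dots,1$. ∎

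**Lemma 2.3.**

(a) *$\delta$ is additive in finite towers and vanishes in degree prime to $p$. If $E'/E$ is finite Galois and $H\supseteq E$ is complete, then $\delta(E'H/H)\le\delta(E'/E)$.*

(b) *If $t$ is $c$-orthogonal and $\delta=\delta(E'/E)<\infty$, then $t$ is a $(c+p\delta)$-orthogonal $p$-basis of $\widehat{E'}$.*

(c) *If in (b) the extension is Galois with group $G$, then $\widehat{E'}{}^{G}=E$.*

*Proof.* (a) The two formulas for $\delta$ give the two inequalities needed for additivity. In degree prime to $p$, $\operatorname{Tr}1$ is a unit. Finally, the trace of $E'H/H$ restricts to that of $E'/(E'\cap H)$.

(b) First let $E'/E$ be finite, and write $x=\sum t^\beta x_\beta^p$ in $E'$. Fix $\alpha$ with $x_\alpha\ne0$. Choose $y$ with $\operatorname{Tr}(x_\alpha y)=1$ and $v(x_\alpha y)\ge-\delta-\varepsilon$. From
$$\operatorname{Tr}(xy^p)=\sum t^\beta\operatorname{Tr}(x_\beta y)^p$$
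we get $v(t^\alpha)\ge v(xy^p)-c$. Hence $v(t^\alpha x_\alpha^p)\ge v(x)-c-p(\delta+\varepsilon)$. The resulting bound is uniform in finite subextensions. So in general the bijection $(x_\beta)\mapsto\sum t^\beta x_\beta^p$ extends to the completions, with the same bound.

(c) Approximate an invariant element $x$ by $x'$ in a finite Galois subextension. In that subextension choose $y$ of trace $1$ with $v(y)\ge-\delta-1$. Then $\operatorname{Tr}(x'y)-x=\sum_g g(y)\,g(x'-x)$ has valuation at least $v(x'-x)-\delta-1$. So $x$ lies in the closure of $E$. ∎

## 3. Proof of Theorem A

We use the standard lifting property of Cohen rings with a $p$-basis:

**(L)** Let $B$ be an $\mathfrak o$-algebra, complete and separated for an ideal $J\ni\pi$. An $\mathbb F_q$-algebra map $E\to B/J$, together with lifts of the images of the $t_i$, lifts uniquely to an $\mathfrak o$-algebra map $\Gamma^E\to B$.

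Completeness of $E$ plays no role here. So we have compatible rings $\Gamma^{E'}\subset W(C)$ for all fields $E\subseteq E'\subseteq C$ with $p$-basis $t$. These include $\Gamma^{\rm sep}$, for $E'=E^{\rm sep}$. By (L), $\bar\tau$ lifts to
$$\tau=\sum\tau_\alpha U^\alpha:\Gamma^{\rm sep}\to\Gamma^{\rm sep}[[U]],\qquad T_i\mapsto T_i(1+U_i).$$
Taylor's formula reads $\tau_\alpha=\prod_i\binom{\partial_i}{\alpha_i}$.

For $b>0$ put
$$A_b=\Big\{\sum a_\alpha u^\alpha\in C[[u]]:v(a_\alpha)+b|\alpha|\to\infty\Big\},$$
$$S_b=\Big\{\sum y_\alpha U^\alpha\in W(C)[[U]]:v_n(y_\alpha)+b|\alpha|\to\infty\text{ for each }n\Big\}.$$
The ring $S_b$ is $\pi$-adically complete. It satisfies $S_b\cap\pi W(C)[[U]]=\pi S_b$ and $S_b/\pi=A_b$. Existence and uniqueness in (L) therefore give, for $E\subseteq E'\subseteq E^{\rm sep}$,
$$\bar\tau(E')\subset A_b\ \Longrightarrow\ \tau(\Gamma^{E'})\subset S_b. \tag{1}$$

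**Proposition 3.1.** *Let $t$ be $c$-orthogonal and let $b>pc$.*

(a) *For $x\in\Gamma$ and $0<r\le1/b$, we have $w_r(\tau_\alpha x)\ge w_r(x)-rb|\alpha|$.*

(b) *Put $r_0=1/((m+1)b)$. Every $f\in E^\times$ has a lift $x\in\Gamma$ with $w_{r_0}(x)=r_0v(f)$.*

*Proof.* Give $A_b$ the Gauss valuation with $v(u_i)=b$, and let $R$ be its completed perfection. Its elements are convergent sums $\sum a_\gamma u^\gamma$ with $\gamma\in\mathbb Z[1/p]_{\ge0}^m$. By Lemma 2.1, $\bar\tau$ gives a valuation-preserving map $E^{\rm perf}\to R$, where $E^{\rm perf}=\bigcup E^{1/p^n}$. So $W(\bar\tau)$ preserves each $w_r$.

Put $\tilde U_i=[1+u_i]-1$. Its Teichmüller coefficients have nonnegative valuation, and the first is $u_i$. Thus $w_r(\tilde U_i)=rb$ for $r\le1/b$. If $\gamma$ has integer part $\alpha$ and fractional part $\beta$, put $e_\gamma=\tilde U^\alpha[u^\beta]$. This lifts $u^\gamma$ and has $w_r(e_\gamma)=rb|\gamma|$. In particular $v_n(e_\gamma)\ge b(|\gamma|-n)$.

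We claim that every $y\in W(R)$ is uniquely a sum $\sum y_\gamma e_\gamma$, where $y_\gamma\in W(C)$ and $v_n(y_\gamma)+b|\gamma|\to\infty$ for each $n$, and that
$$w_r(y)=\inf_\gamma\,\big(w_r(y_\gamma)+rb|\gamma|\big)\qquad(r\le1/b). \tag{2}$$
Such sums converge for every $v_n$. If $y$ reduces to $\sum a_\gamma u^\gamma$, subtract $\sum[a_\gamma]e_\gamma$, each term of which has $w_r\ge w_r(y)$. Divide by $\pi$ and repeat. This gives existence and the inequality $\le$ in (2). The reverse inequality is the ultrametric inequality, and uniqueness is checked modulo $\pi$.

The substitution $U\mapsto\tilde U$ defines a ring map $S_b\to W(R)$. By (1) and the uniqueness in (L),
$$W(\bar\tau)(x)=\sum\tau_\alpha(x)\tilde U^\alpha\qquad(x\in\Gamma).$$
Together with (2), this proves (a).

For $x\in W(E^{\rm perf})$, let $\Phi(x)$ be the part of the expansion of $W(\bar\tau)(x)$ with $\gamma\notin\mathbb Z^m$. The map $\Phi$ is $\mathfrak o$-linear, kills $\Gamma$, and does not decrease $w_{1/b}$. Let $\bar\Phi$ be its reduction modulo $\pi$. We claim:
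$$\text{for each }z\in E^{\rm perf}\text{ there is }a\in E\text{ with }v(z-a)\ge v(\bar\Phi z)-mb. \tag{3}$$
Write $z=\sum t^\gamma a_\gamma$, with $a_\gamma\in E$ and $\gamma\in p^{-n}\mathbb Z^m\cap[0,1)^m$. The part of $\bar\tau(z)$ with exponents in $[0,1)^m$ is $\sum t^\gamma a_\gamma(1+u)^\gamma$. This is a polynomial in the $u_i^{1/p^n}$ with constant term $z$. Its other coefficients have valuation at least $v(\bar\Phi z)-mb$. Its value at $u_1=\dots=u_m=-1$ is $a_0$. So $a=a_0$ satisfies (3).

We now construct $z_0=f,z_1,z_2,\ldots\in E^{\rm perf}$ such that
$$x_n=\sum_{j<n}\pi^j[z_j]\in\Gamma+\pi^nW(E^{\rm perf}),\qquad v(z_j)\ge v(f)-j(m+1)b.$$
Given $x_n$ with $n\ge1$, choose $z$ with $x_n+\pi^n[z]\in\Gamma+\pi^{n+1}W(E^{\rm perf})$. We are free to change $z$ by any element of $E$. Since $\Phi(x_n)\equiv-\pi^n\Phi([z])\pmod{\pi^{n+1}}$,
$$n+v(\bar\Phi z)/b\ \ge\ w_{1/b}(x_n)\ \ge\ v(f)/b-m(n-1).$$
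By (3), we can choose $z_n\in z+E$ with $v(z_n)\ge v(f)-n(m+1)b$. The limit of the $x_n$ lies in $\Gamma$ and proves (b). ∎

The lift in (b) has the form $[f](1+y)$, with $\pi\mid y$ and $w_{r_0}(y)\ge0$. By the geometric series, it is a unit of $\Gamma_r$ for every $r<r_0$. Part (a) shows that each $\partial_i$ is continuous for each $w_r$ with $r\le 1/b$. This proves Theorem A.

## 4. Bounded representations

Call a representation $V$ *bounded* if $\bar\tau(E_V)\subset A_b$ for some $b$. We show that this forces $E_V/E_2$ to be almost tame.

Measuring ramification by splitting over discs is the idea of Abbes and Saito [AS]. The expression $\omega$ below is Kato's refined Swan conductor [Ka]. The use of the abelian layers of a $p$-adic Lie group is modelled on work of Sen and Wintenberger [S, W].

### 4.1 Witt vectors of length two on a disc

For $a\in C$ and $s\in v(C^\times)$, let $D(a,s)=\{z\in C:v(z-a)\ge s\}$. We call $s$ the *depth* of this disc. Its Tate algebra $\mathcal O(D)$ carries the Gauss valuation.

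Let $\mathbb W_2$ denote $p$-typical Witt vectors of length two. Let $\wp$ be the $p$-Frobenius minus the identity. A function or Witt vector is *trivial on $D$* if it lies in the image of $\wp$ over $\mathcal O(D)$. Constants are trivial. So are vectors whose components have positive valuation, by summing their Frobenius iterates.

A polynomial is *reduced* if all its exponents are prime to $p$. A vector is reduced if both components are. Over any perfect coefficient ring, a vector of polynomials is congruent modulo the image of $\wp$ to a constant plus a reduced vector. To see this, apply $\lambda u^{pi}\equiv\lambda^{1/p}u^i$ to the first component and then to the second.

**Lemma 4.1.** *A reduced polynomial or vector over $C$ is trivial on $D(0,s)$ if and only if its components have positive valuation there.*

*Proof.* Let $g=\sum g_iu^i$ be reduced and equal to $h^p-h$. For $p\nmid i$, the coefficient of $u^{ip^n}$ in $h$ is $-g_i^{p^n}$. Convergence of $h$ forces $v(g_i)+is>0$.

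If a reduced vector $(g,g')$ is trivial, then $g$ is trivial. So $g$ has positive valuation, and $(0,g')$ is trivial. Write $(0,g')=\wp(h,h')$. Then $h\in\mathbb F_p$, so $g'=\wp h'$, and the first paragraph applies again. The converse was noted above. ∎

**Lemma 4.2.** *Let $D$ have depth $s$, and let $s'>s$. Suppose $f=(f_0,f_1)\in\mathbb W_2(\mathcal O(D))$ is trivial on every subdisc of depth $s'$. Then $f_0$ is trivial on every subdisc of depth greater than $s+(s'-s)/p$.*

*Proof.* Rescale so that $D=D(0,0)$, with coordinate $z$. We may assume that $f$ is reduced and nonzero. Put $\lambda=-\min(pv(f_0),v(f_1))$. It suffices to show $\lambda\le s'$, because then $f_0-f_0(a)$ has positive valuation on $D(a,s'')$ whenever $s''>s'/p$.

Suppose $\lambda>s'$, and put $\omega=f_0^{p-1}f_0'+f_1'$. We claim $v(\omega)=-\lambda$. Since $v(f_i')=v(f_i)$, this is clear if $pv(f_0)\ne v(f_1)$. Otherwise it follows from the Cartier identity $(d/dz)^{p-1}\omega=-(f_0')^p$. Choose $a\in D$ with $v(\omega(a))=-\lambda$, and put $y=z-a$.

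The Witt vector $f-f(a)$ has components
$$h_0=f_0-f_0(a),\qquad h_1=f_1-f_1(a)+\sum_{i=1}^{p-1}\frac1p\binom pi f_0(a)^{p-i}h_0^i .$$
As a polynomial in $y$, $h_1$ has no constant term, has linear term $\omega(a)y$, and has all coefficients of valuation at least $-\lambda$. So on $D(a,\lambda)$ we have $v(h_0)\ge\lambda-\lambda/p>0$ and $v(h_1-\omega(a)y)\ge\lambda>0$.

Since $f$ is trivial on $D(a,\lambda)$, so is $(0,\omega(a)y)$. But $\omega(a)y$ has valuation $0$ there, contradicting Lemma 4.1. ∎

### 4.2 Splitting over discs

A *disc in* a valued field $B$ is a valuation-preserving ring map $\iota:B\to\mathcal O(D)$. Nonzero elements map to units, and a unit has constant valuation on $D$. So restriction to a subdisc and evaluation at a point also preserve valuations.

A finite Galois extension $B'/B$ *splits* on a subdisc $D'$ if $\iota$ extends to $B'\to\mathcal O(D')$. In that case any extension of $\iota$ to an intermediate field also extends to $B'$, by Galois conjugation.

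**Proposition 4.3.** *Let $V$ be bounded, and let $\iota:E_2\to\mathcal O(D)$ be a disc in $E_2$. Then every $E_n/E_2$ with $n\ge2$ splits on every proper subdisc of $D$.*

*Proof.* Assume $D=D(0,0)$. Let $s_n$ be the infimum of the depths $s\ge0$ such that $E_n$ splits on all subdiscs of depth $s$. Then $0=s_2\le s_3\le\cdots$.

*The sequence is bounded.* Suppose $\bar\tau(E_V)\subset A_b$, and let $a\in D$ and $s\ge b$. Extend evaluation at $a$ to an embedding $\iota_a:E^{\rm sep}\to C$, which necessarily preserves valuations. The functions $h_i=\iota(t_i)/\iota_a(t_i)-1$ have valuation at least $s$ on $D(a,s)$. Thus
$$f\longmapsto\sum_\alpha\iota_a(\bar\tau_\alpha f)\,h^\alpha$$
is a ring map $E_V\to\mathcal O(D(a,s))$. On $E_2$ it agrees with $\iota$ at the point $a$ and on the $t_i$. Since $E_2=E_2^{p^j}[t]$, the two maps agree modulo $(z-a)^{p^j}$ for every $j$, so they are equal. Hence $s_n\le b$.

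*Its increments do not decrease.* View $\rho$ as taking values in $\mathrm{GL}_N(\mathbb Z_p)$, and let $n\ge3$. On $G_{E_{n-1}}$ write
$$\rho\equiv1+p^{n-1}\chi\pmod{p^{n+1}}. \tag{4}$$
Since $2(n-1)\ge n+1$, the entries of $\chi$ are characters with values in $\mathbb Z/p^2$. By Artin–Schreier–Witt theory they correspond to vectors $f\in\mathbb W_2(E_{n-1})$. These vectors together define $E_{n+1}$, and their first components define $E_n$.

Take $s>s_{n-1}$ and $s'>\max(s,s_{n+1})$. On any subdisc of depth $s$, extend $\iota$ to $E_{n-1}$. Each $\iota(f)$ is trivial on all subdiscs of depth $s'$ of that disc. Lemma 4.2 now gives $s_n\le s+(s'-s)/p$. Passing to the limit,
$$s_{n+1}-s_n\ge(p-1)(s_n-s_{n-1}).$$

A bounded sequence with nonnegative, nondecreasing increments is constant. So all $s_n$ vanish. ∎

**Proposition 4.4.** *If $V$ is bounded, then $E_V/E_2$ is almost tame, and $E_V$ has the same value group as $E_2$.*

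*Proof.* Each $E_n/E_2$ is a Galois $p$-extension, hence a tower of Artin–Schreier extensions. Consider one step $B(\theta)/B$, with $\theta^p-\theta\in B$. Put $\mu=\sup_{g\in B}v(\theta-g)$. Hensel's lemma gives $\mu\le0$. We show that $\mu=0$.

Suppose $\mu<0$. Choose $\eta>0$ with $\mu-\eta>p\mu$, and translate $\theta$ so that $v(\theta)>\mu-\eta$. Put $f=\theta^p-\theta$, so that $p\mu-p\eta<v(f)\le p\mu$.

We have $v(f-g^p)\le p\mu$ for all $g\in B$. Otherwise $v(g)=v(\theta)>p\mu$, and then
$$p\,v(\theta-g)=v(f-g^p+g)>p\mu,$$
contrary to the definition of $\mu$.

By Lemma 2.2, $f$ is the first member of a $c$-orthogonal $p$-basis of $B$, with $c=m(p-1)p\eta$. For $\eta$ small, we can choose $\lambda\in C$ with $pc<v(\lambda)<-p\mu$. In the Taylor map for this $p$-basis, substitute $u_1=\lambda z$ and $u_i=0$ for $i>1$. By Lemma 2.1 this gives a disc $\iota:B\to\mathcal O(D(0,0))$ with
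$$\iota(f)=f+f\lambda z,\qquad v(f\lambda)<0.$$
By Lemma 4.1, $\iota(f)$ is not trivial on $D(0,s)$ for small $s>0$. This contradicts Proposition 4.3 applied to $\iota|_{E_2}$.

So $\mu=0$. Since $\operatorname{Tr}((\theta-g)^{p-1})=-1$ for all $g\in B$, we get $\delta(B(\theta)/B)=0$.

Finally, suppose some $z\in B(\theta)^\times$ had $v(z)\notin v(B^\times)$. Writing $\theta=\sum_{i<p}g_iz^i$ would give $\mu=v(\theta-g_0)\notin v(B^\times)$. This is impossible since $\mu=0$. ∎

## 5. Proofs of Theorems C and B

Let $M$ be a unit-root $(F,\nabla)$-module of rank $d$ over $\Gamma_{\rm con}$. Let $A$ and $N_i$ be the matrices of $F$ and $\nabla_i$ in a basis. By Lang's theorem and successive approximation, there is $X\in\mathrm{GL}_d(\Gamma^{\rm sep})$ with $A\sigma(X)=X$ (see [K3, §4.2]). Its columns form a basis of
$$V=V(M):=(M\otimes\Gamma^{\rm sep})^{F=1},$$
and its entries lie in $\Gamma^{E_V}$.

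For $e\in V$, the relation $\nabla_ie=qF\nabla_ie$ forces $\nabla_ie=0$. Thus $\partial_iX=-N_iX$.

**Lemma 5.1.** *The representation $V(M)$ is bounded.*

*Proof.* Put $Y_\alpha=\tau_\alpha(X)X^{-1}$, a matrix over $\Gamma^{\rm sep}$. The matrices $Z_\alpha=\alpha!\,Y_\alpha$ satisfy $Z_0=1$ and
$$Z_{\alpha+e_i}=\partial_iZ_\alpha-Z_\alpha N_i-\alpha_iZ_\alpha .$$
So they have entries in $\Gamma$. Fix a small $r$. Proposition 3.1(a) and the bound $\operatorname{ord}_p(\alpha!)\le|\alpha|$ give a constant $\lambda$ with $w_r(Y_\alpha)\ge-\lambda|\alpha|$. Hence $v_n(Y_\alpha)\ge-(\lambda|\alpha|+n)/r$. For $b>\max(pc,\lambda/r)$, the entries of $\tau(X)$ therefore lie in $S_b$.

Let $E_*=\{f\in E^{\rm sep}:\bar\tau f\in A_b\}$. This is a ring between $E$ and $E^{\rm sep}$, hence a field. Suppose $x\in\Gamma^{\rm sep}$ has $\tau(x)\in S_b$. Its reduction lies in $E_*$; lift that reduction to $x'\in\Gamma^{E_*}$. By (1), $\tau((x-x')/\pi)\in S_b$. Iterating shows $x\in\Gamma^{E_*}$.

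Thus $X$ has entries in $\Gamma^{E_*}$, and $E_V\subseteq E_*$. ∎

### Proof of Theorem C

Condition 1 implies that $V$ is bounded, by Lemma 5.1. So does condition 2, by Lemmas 2.3(b) and 2.1. Boundedness implies condition 3, by Proposition 4.4. Condition 3 implies condition 2, by additivity of $\delta$.

It remains to prove full faithfulness and that 3 implies 1. Assume 2 and 3, and put $L=\widehat{E_V}$. Lemma 2.3(c), applied one power of $\pi$ at a time, gives
$$(\Gamma^L_{\rm con})^{G_E}=\Gamma_{\rm con},\qquad(\Gamma^L_{\rm con})^{G_{E_2}}=\Gamma^{E_2}_{\rm con}. \tag{5}$$

*Full faithfulness.* Let $V=V(M)$. Write $w_r^{(n)}(x)=\min_{j\le n}(j+rv(x_j))$, which is finite on $X$. From $\sigma X=A^{-1}X$ we get
$$w^{(n)}_{qr}(X)\ge w_r(A^{-1})+w_r^{(n)}(X)\ge w_r(A^{-1})+q^{-1}w^{(n)}_{qr}(X).$$
For small $r$, this bounds $w^{(n)}_{qr}(X)$ below independently of $n$. So $X\in\mathrm{GL}_d(\Gamma^L_{\rm con})$, and
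$$M\otimes\Gamma_{\rm con}^L=V\otimes_{\mathfrak o}\Gamma^L_{\rm con} \tag{6}$$
compatibly with $F$, $\nabla$ and $G_E$. By (5), $M=(V\otimes\Gamma^L_{\rm con})^{G_E}$. Given two modules, use the field $L$ of their direct sum. Full faithfulness follows.

*3 implies 1.* We use successive approximation with traces, in the manner of Tate and Sen. Put $H=\operatorname{Gal}(E_V/E_2)$. By Lemma 2.3(b), a single value $r=r_0$ works in Proposition 3.1(b) for all the fields $E_j$.

We construct matrices $X_n\equiv1\pmod\pi$, each over some $\Gamma^{E_j}$, such that $w_r(X_n-1)\ge1/n$ and
$$c_n(g):=X_n^{-1}\rho(g)\,g(X_n)\equiv1\pmod{\pi^n}\qquad(g\in H).$$
Start with $X_1=1$. Given $X_n$, we have $w_r(c_n(g)-1)\ge1/n$. The reduction $\bar c$ of $\pi^{-n}(c_n-1)$ is an additive cocycle of some $\operatorname{Gal}(E_j/E_2)$ with values in $M_d(E_j)$. It satisfies $n+rv(\bar c(g))\ge1/n$.

By condition 3, there is $y\in E_j$ of trace $1$ over $E_2$ with $rv(y)\ge\frac1{n+1}-\frac1n$. Put $\bar Z=\sum_h\bar c(h)h(y)$. Then $\bar c(g)=\bar Z-g\bar Z$. Lift $\bar Z$ entrywise to $Z$ by Proposition 3.1(b). Then $w_r(\pi^nZ)\ge1/(n+1)$, and $X_{n+1}=X_n(1+\pi^nZ)$ has the required properties.

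The $\pi$-adic limit of the $X_n$ has $w_r\ge0$. Its columns form an $H$-invariant basis of $V\otimes\Gamma^L_{\rm con}$. By (5), they form a basis of $(V\otimes\Gamma^L_{\rm con})^H$ over $\Gamma^{E_2}_{\rm con}$.

Now apply Galois descent along the finite unramified extension $\Gamma^{E_2}_{\rm con}/\Gamma_{\rm con}$. It shows that $M=(V\otimes\Gamma_{\rm con}^L)^{G_E}$ is free and satisfies (6). The operators $\sigma$ and $\partial_i$ make it a unit-root $(F,\nabla)$-module with $V(M)=V$. ∎

### Proof of Theorem B

We follow Kedlaya's reduction to the unit-root case. By Theorem A, the following two results of [K2] apply.

* **Units** [K2, Corollary 2.5.12]. The units of $\mathcal R_E$ are the nonzero elements of $\Gamma_{\rm con}[1/\pi]$.
* **Slope filtration** [K2, Theorem 6.4.1 and Proposition 6.3.5]. An $F$-module over $\mathcal R_E$ has an $F$-stable filtration $0=M_0\subset\dots\subset M_l=M$ whose quotients are free and isoclinic of increasing slopes. That is, there are integers $a\ge1$ and $c_1<\dots<c_l$ such that $F^a$ acts on a basis of $M_j/M_{j-1}$ by $\pi^{c_j}A_j$, with $A_j$ invertible over $\Gamma_{\rm con}$.

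**Lemma 5.2.** *Let $P$ be a square matrix over $\pi\Gamma_{\rm con}$, and $x$ a vector over $\mathcal R_E$. If $y=x-P\sigma(x)$ has entries in $\Gamma_{\rm con}$, then so does $x$. If $y=0$, then $x=0$.*

*Proof.* For all small $r$ we have $w_r(P)\ge0$ and $w_r(y)\ge-1$. So $w_r(x)\ge\min(-1,w_{qr}(x))$. The concave function $r\mapsto w_r(x)$ is bounded below on compact intervals, and hence, by this inequality, as $r\to0$.

For each entry $z$ of $x$ and large $j$, the geometric series now shows that $1+\pi^jz$ is a unit. Thus $x$ has entries in $\Gamma_{\rm con}[1/\pi]$. The equation then shows that $x$ and $y$ have the same $\pi$-adic valuation. ∎

Take the slope filtration of $M$, and adjoin $\mathbb F_{q^a}$ to $E$. Then replace $\mathfrak o$ by its unramified extension of degree $a$, and $(q,\sigma,F)$ by $(q^a,\sigma^a,F^a)$. This last step changes neither the rings nor the connection. So we may assume $a=1$.

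The operator $\nabla_i$ induces a linear map $M_1\to M/M_1$. If it is nonzero, it induces a nonzero map $M_1\to M_j/M_{j-1}$ for some $j>1$. The matrix $\Psi$ of that map satisfies
$$\Psi=q\pi^{c_j-c_1}A_j\,\sigma(\Psi)A_1^{-1},$$
so $\Psi=0$ by Lemma 5.2, a contradiction. Hence $M_1$ is stable under $\nabla$. By induction, so is every $M_j$.

The matrix $N$ of $\nabla_i$ on $M_j/M_{j-1}$ satisfies
$$N-qA_j\sigma(N)A_j^{-1}=-\partial_i(A_j)A_j^{-1}.$$
By Lemma 5.2 it has entries in $\Gamma_{\rm con}$. So $(M_j/M_{j-1},\pi^{-c_j}F,\nabla)$ comes from a unit-root module over $\Gamma_{\rm con}$.

Let $V$ be the direct sum of the associated representations. Take $E'=E_2$ and $E''=E_V$. By Theorem C, $E''/E'$ is almost tame. By (6), each $M_j/M_{j-1}$ is constant over $\mathcal R_{\widehat{E''}}$. ∎

## 6. Proof of Theorem D

By the proof of Theorem B, it suffices to show that $E_V/E_2$ is finite for every bounded $V$.

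In case 1, the field $E_2$ is defectless, and $E_V/E_2$ is immediate by Proposition 4.4. So $E_V=E_2$.

For case 2 we use two known theorems.

* **Stability** [Ku1]. If $v$ is trivial on $k$ and $v(x_1),\dots,v(x_e)$ are linearly independent over $\mathbb Q$, then $k(x_1,\dots,x_e)$ is defectless. Hence finite separable extensions of its completion have no defect.
* **Uniformization** [T1, Theorem 6.3.1(i)]. Let $C_0$ be complete and algebraically closed. A finite extension of a completed field $\widehat{C_0(y_0)}$ is finite and unramified over $\widehat{C_0(y)}$ for some element $y$.

We also use the following observation, here and in §7.

**(N)** Let $D_j$ be nested discs with centres $a_j$ in a field $B$, having no common point algebraic over $B$. A nonzero $Q\in B[Y]$ has no zero on $D_j$ for large $j$. Then $v(Q/Q(a_j)-1)>0$ on $D_j$. In particular $Q$ has constant valuation on $D_j$, and $1/Q$ is a uniform limit there of polynomials over $B$.

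Choose $x_1,\dots,x_e\in\mathcal K$ whose values form a basis of $\Lambda\otimes\mathbb Q$. Let $B\subset E$ be the closure of $k(x_1,\dots,x_e)$. Let $C_0\subset C$ be its completed algebraic closure, and let $H$ be the closure of $E_2C_0$.

**Claim.** $E_V\subset H$.

*Proof.* This is clear if $H=C_0$. Otherwise the hypothesis on transcendence degree makes $H$ finite over some $\widehat{C_0(y_0)}$. The extension $C/C_0$ is immediate, so uniformization gives $H=\widehat{C_0(y)}$.

The supremum $s_\infty=\sup_{a\in C_0}v(y-a)$ is finite because $C_0$ is complete. It is not attained because $H/C_0$ is immediate. Choose $a_j\in C_0$ with $s_j=v(y-a_j)$ increasing to $s_\infty$. Then (N) applies to the discs $D_j=D(a_j,s_j)$, which contain $y$. So $C_0[y]$ is dense in $H$.

Suppose the claim fails, and let $n\ge3$ be minimal with $E_n\not\subset H$. One of the vectors in $\mathbb W_2(E_{n-1})$ arising from (4) then has first component outside $\wp H$. By density, it is congruent modulo $\wp\mathbb W_2(H)$ to $f(y)$, for some $f=(f_0,f_1)\in\mathbb W_2(C_0[Y])$.

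For $s>s_\infty$, the substitution $y\mapsto Y$ defines a disc $H\to\mathcal O(D(y,s))$. Indeed, for $a\in C_0$, the function $Y-a$ is a unit of valuation $v(y-a)$ there. Restrict these discs to $E_2$ and apply Proposition 4.3. It follows that $f(Y)$ is trivial on $D(y,s)$ for every $s>s_\infty$.

Over the perfect ring $C_0[\zeta^{1/p^\infty}]$, write $f(\zeta+u)$ as a constant plus a reduced vector in $u$, modulo the image of $\wp$. The reduced vector has finitely many coefficients, each a $p$-power root of a polynomial in $\zeta$. By (N), their valuations are constant for $\zeta\in D_j$, for some $j$.

Lemma 4.1 now shows that $f$ is trivial on $D(a,s)$ for *all* $a\in D_j$ and all $s>s_\infty$. By Lemma 4.2, $f_0$ is trivial on all subdiscs of $D_j$ of depth greater than $s_j+(s_\infty-s_j)/p$. These include $D_i$ for large $i$.

Reduce $f_0$ over $C_0$ in the variable $Y-a_i$. By Lemma 4.1, the result has positive valuation at $y$. Hence $f_0(y)\in\wp H$, a contradiction. ∎

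The henselian field $E_2B^{\rm sep}$ is dense in $H$, so it is separably closed in $H$. Thus $E_V\subset E_2B^{\rm sep}$. Put $B'=E_2\cap B^{\rm sep}$ and $B''=E_V\cap B^{\rm sep}$. Then $\operatorname{Gal}(E_V/E_2)=\operatorname{Gal}(B''/B')$, and this is a pro-$p$ group.

By stability, the degree of any finite subextension of $B''/B$ equals its ramification index. By Proposition 4.4, the $p$-part of that index is at most the order of
$$\big(v(E_2^\times)/v(B^\times)\big)\otimes\mathbb Z_{(p)}.$$
This group is finite by the hypothesis on $\Lambda$. So $\operatorname{Gal}(B''/B')$ is finite. ∎

## 7. Proof of Theorem E

For a field $B$, write $B^{p^\infty}=\bigcap_nB^{p^n}$. We construct $E$ with $E^{p^\infty}=k$ and with an almost tame $\mathbb Z_p$-extension.

### Step 1: a tower over k((x))

Normalize $v(x)=1$ and fix a prime $\ell\ne p$. For $\gamma=\ell^{-N}$, the Witt vector $(x^{-\gamma},0,0,\dots)$ defines a character $G_{k((x^\gamma))}\to\mathbb Z_p$. By rescaling the valuation, its reduction modulo $p^j$ cuts out an extension with $\delta=\gamma\kappa_j$, where $\kappa_j$ is independent of $\gamma$.

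Choose such exponents $1=\gamma_1>\gamma_2>\cdots$ with $\gamma_n\kappa_n\le p^{-2n^2}$ for $n\ge2$. Let $\psi_n$ be the corresponding characters. Put $B_1=k((x))$. Let $B_{n+1}$ be the extension of $B_n(x^{\gamma_{n+1}})$ cut out by $\psi_{n+1}-\psi_n\bmod p^n$. Put $B=\bigcup B_n$.

The $p$-part of $[B_n:B_1]$ is at most $p^{n^2}$. Lemma 2.3(a) gives $\delta(B_{n+1}/B_n)\le2\gamma_n\kappa_n$. Therefore
$$\delta_n:=\delta(B/B_n)<\infty,\qquad p^{n^2}\delta_n\to0. \tag{7}$$

On $G_B$, the $\psi_n$ converge to a character $\psi$ with $\psi\equiv\psi_n\pmod{p^n}$. We claim that $\psi$ is surjective. Let $B_0=\bigcup k((x^{\gamma_n}))$. A nonzero $\mathbb F_p$-linear combination of the $x^{-\gamma_n}$ has negative valuation not divisible by $p$ in $v(B_0^\times)=\mathbb Z[1/\ell]$. So it does not lie in $\wp B_0$. Hence $(\psi_n)_n:G_{B_0}\to\prod_n\mathbb Z_p$ is surjective. The preimage of the diagonal lies in $G_B$, which proves the claim.

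### Step 2: the completion of B contains no perfect subfield larger than k

Let $x_n$ be a uniformizer of $B_n$, with $x_1=x$. It is a $0$-orthogonal $p$-basis of $B_n$. By Lemmas 2.3(b) and 2.1, its Taylor operators on $\widehat B$ satisfy
$$v(\bar\tau^{(n)}_jf)\ge v(f)-p^2\delta_nj. \tag{8}$$

Suppose $z\in\widehat B^{p^\infty}\setminus k$. After inverting $z$ or subtracting a constant, we may assume $0<v(z)<\infty$. Choose $z'\in B$ with $v(z-z')>v(z)+1$.

For large $n$, write $z'=\sum_{i\ge i_0}c_ix_n^i$ with $c_i\in k$ and $i_0=v(z)[B_n:B_1]$. Let $j$ be the largest power of $p$ dividing $i_0$, so $j=O(p^{n^2})$. Since $\binom{i_0}{j}\not\equiv0\pmod p$, we have $v(\bar\tau_j^{(n)}z')=v(z)$.

On the other hand, $\bar\tau_j^{(n)}z=0$. So (8) gives $v(\bar\tau_j^{(n)}z')>v(z)+1-p^2\delta_nj$. For large $n$ this contradicts (7). Thus $\widehat B^{p^\infty}=k$.

### Step 3: the valuation of k(x,y)

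We use Krasner's lemma to place $B$ inside the completion of $k(x,y)$. This device appears in [Ku2] and [T2, §5.1].

For $n\ge2$, put $\varepsilon_n=\delta(B_n/B_{n-1})$. Euler's formula for the different gives
$$\varepsilon_n=\sum_{g\ne1}v(gx_n/x_n-1),$$
where $g$ runs over the $B_{n-1}$-embeddings of $B_n$. All the terms are nonnegative. So any $b\in B_{n-1}^\times x_n$ generates $B_n$ over $B_{n-1}$ and satisfies $v(gb-b)\le v(b)+\varepsilon_n$ for $g\neq1$.

Choose $b_n\in B_{n-1}^\times x_n$ successively, with $v(b_2)>0$ and
$$v(b_n)+\varepsilon_n<v(b_{n+1})\le v(b_n)+\varepsilon_n+v(x_n).$$
We have $\sum\varepsilon_n=\delta_1$ and $v(x_n)\le\gamma_n$. So $v(b_n)$ increases to a finite limit $s$. Put $a_n=b_2+\dots+b_n$ and $D_n=D(a_n,v(b_{n+1}))$. These discs are nested.

A complete extension of $B_1$ that contains a point $y$ of all the $D_n$ contains every $B_n$. This follows by induction, applying Krasner's lemma to $y-a_{n-1}$ and $b_n$ (with $a_1=0$). Since $B/B_1$ is infinite, the discs have no common algebraic point.

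By (N), the Gauss valuations of the $D_n$ therefore stabilize on each polynomial. They define a valuation on $B(y)$ with residue field $k$. Let $E$ be its completion. Then $B[y]$ is dense in $E$ by (N), and $k(x,y)$ is dense in $E$ by the preceding paragraph.

Let $\Delta_j$ be the divided derivatives in $y$ on $B[y]$. Computing on $D_n$ gives $v(\Delta_jQ)\ge v(Q)-js$. The derivation $\partial=x\,\partial/\partial x$ is bounded on $B$ by (8). It is also bounded on $B[y]$, because for $Q=\sum c_i(y-a_n)^i$ we have
$$\partial Q=\sum\partial(c_i)(y-a_n)^i-\partial(a_n)\Delta_1Q,$$
and $v(\partial a_n)$ is bounded below. So $\partial$ and the $\Delta_j$ extend to $E$. It follows that $x,y$ are $p$-independent in $E$. They form a $p$-basis, since $E^p[x,y]$ is closed and dense.

Suppose $z\in E$ is killed by all $\Delta_j$ with $j\ge1$. We show that $z\in\widehat B$. If $Q\in B[y]$ and $v(z-Q)\ge N$, then $v(\Delta_jQ)+js\ge N$ for $j\ge1$. The finite sum
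$$Q(a_n)-Q=\sum_{j\ge1}(\Delta_jQ)(a_n-y)^j$$
then has valuation at least $N-1$ for large $n$. Letting $N$ grow gives $z\in\widehat B$.

The $B$-algebra map $\sum\Delta_ju^j:E\to E[[u]]$ fixes every element of $E^{p^\infty}$, and every element separably algebraic over $B$. So all these elements lie in $\widehat B$. This has two consequences.

* The perfect field $E^{p^\infty}$ equals $k$, by Step 2.
* The henselian field $B$ is separably closed in $E$, so $\psi$ remains surjective on $G_E$.

For $n\ge j$, the extension of $E$ cut out by $\psi\bmod p^j$ is also cut out by $\psi_n\bmod p^j$. By Lemma 2.3(a), it has $\delta\le\gamma_n\kappa_j$. Letting $n\to\infty$, we see that $\psi$ defines an almost tame $\mathbb Z_p$-extension of $E$.

### Step 4: the module

Let $V=\mathfrak o$, with $g\in G_E$ acting by $(1+p^2)^{\psi(g)}$. By Theorem C, $V=V(M)$ for a unit-root $(F,\nabla)$-module $M$ of rank one.

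Suppose $M\otimes\mathcal R_{E'}$ has a horizontal basis $e$, with $E'/E$ finite separable. By the description of the units of $\mathcal R_{E'}$, we can scale $e$ by a power of $\pi$ so that it is a basis of $M\otimes\Gamma^{E'}_{\rm con}$. Write $Fe=ae$, with $a$ a unit of $\Gamma^{E'}$. Then $\partial_ia=0$ for all $i$, so $\tau(a)=a$.

An element of $E'$ fixed by $\bar\tau$ has zero derivatives. It is therefore a $p$-th power, and its $p$-th root is again fixed by $\bar\tau$. So the reduction $\bar a$ lies in $E'^{p^\infty}$. Its characteristic polynomial over $E$ then has coefficients in $E^{p^\infty}=k$, and so $\bar a\in k$. Subtracting $[\bar a]$, dividing by $\pi$ and repeating shows that $a\in W(k)^\times$.

Since $k$ is algebraically closed, there is $h\in W(k)^\times$ with $a\sigma(h)=h$. Then $he$ is a basis of $V$ fixed by $G_{E'}$. This is impossible, because $\psi$ has infinite image. ∎

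## References

[A] Y. André, *Filtrations de type Hasse–Arf et monodromie p-adique*, Invent. Math. 148 (2002).

[ABLRS] J. Anschütz, G. Bosco, A.-C. Le Bras, J. E. Rodríguez Camargo, P. Scholze, *Analytic de Rham stacks of Fargues–Fontaine curves*, arXiv:2510.15196.

[AS] A. Abbes, T. Saito, *Ramification of local fields with imperfect residue fields*, Amer. J. Math. 124 (2002).

[DMY] H. Diao, Y. S. Moon, Z. Yao, *A p-adic monodromy theorem for curves*, arXiv:2609.11106.

[Ka] K. Kato, *Swan conductors for characters of degree one in the imperfect residue field case*, Contemp. Math. 83 (1989).

[K1] K. S. Kedlaya, *A p-adic local monodromy theorem*, Ann. of Math. 160 (2004).

[K2] K. S. Kedlaya, *Slope filtrations revisited*, Doc. Math. 10 (2005); arXiv:math/0504204.

[K3] K. S. Kedlaya, *The p-adic local monodromy theorem for fake annuli*, arXiv:math/0507496.

[K4] K. S. Kedlaya, *Semistable reduction for overconvergent F-isocrystals, IV: Local semistable reduction at nonmonomial valuations*, arXiv:0712.3400.

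[K5] K. S. Kedlaya, *Monodromy representations of p-adic differential equations in families*, arXiv:2209.00593.

[Ku1] F.-V. Kuhlmann, *Elimination of ramification I: The generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010); arXiv:1003.5678.

[Ku2] F.-V. Kuhlmann, *Value groups, residue fields and bad places of rational function fields*, arXiv:1003.5685.

[M] Z. Mebkhout, *Analogue p-adique du théorème de Turrittin et le théorème de la monodromie p-adique*, Invent. Math. 148 (2002).

[S] S. Sen, *Ramification in p-adic Lie extensions*, Invent. Math. 17 (1972).

[T1] M. Temkin, *Stable modification of relative curves*, J. Algebraic Geom. 19 (2010); arXiv:0707.3953.

[T2] M. Temkin, *Topological transcendence degree*, arXiv:1610.09162.

[Ts] N. Tsuzuki, *Finite local monodromy of overconvergent unit-root F-isocrystals on a curve*, Amer. J. Math. 120 (1998).

[W] J.-P. Wintenberger, *Extensions de Lie et groupes d'automorphismes des corps locaux de caractéristique p*, C. R. Acad. Sci. Paris 288 (1979).
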